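\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s}\tau\mathsf{-tilt}}}
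\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\rt}{\widetilde{\rho}}

\begin{document}
\title[Support $\tau$-tilting posets and monomial factor algebras]
{Support $\tau$-tilting posets and monomial factor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 16G20; Secondary 06A06.}
\keywords{support $\tau$-tilting poset, torsion class, rigid module, monomial algebra.}

\begin{abstract}
We give short proofs of the three main theorems of Kase's paper \emph{From support $\tau$-tilting posets to algebras}. The last of them describes the algebras that have the same support $\tau$-tilting poset as a tree quiver algebra, a preprojective algebra of type $A$, a Nakayama algebra or a generalized Brauer tree algebra. We treat these four classes by one argument, which needs no classification of modules and no finiteness assumption.
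\end{abstract}

\maketitle

\section{Introduction}

The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} over a finite dimensional algebra $\Lambda$ form a poset $\sttilt\Lambda$. Two of its features are used throughout this paper.
\begin{itemize}
\item It is isomorphic to the poset of functorially finite torsion classes in $\mod\Lambda$.
\item The arrows of its Hasse quiver are given by mutation.
\end{itemize}

\subsection*{Notation}
We fix an algebraically closed field $K$. Algebras are finite dimensional and are presented by finite quivers with admissible ideals, as $\Lambda=KQ/I$ and $\Gamma=KQ'/I'$. Removing the loops from $Q$ gives the quiver $Q^\circ$.
\begin{enumerate}[1.]
\item Paths are composed from left to right. A path is {\bf cycle-free} if it visits no vertex twice. Modules are finite dimensional right modules.
\item We put $P_i=e_i\Lambda$, $S_i=P_i/\rad P_i$ and $e_V=\sum_{i\in V}e_i$ for $V\subset Q_0$.
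\item For a module $M$, we put $\supp M=\{i\in Q_0\mid Me_i\ne0\}$, and $|M|$ counts the isomorphism classes of indecomposable summands of $M$.
\item The category $\fac M$ consists of the factor modules of the modules $M^r$. The categories ${}^\perp M$ and $M^\perp$ consist of the modules $N$ with $\Hom(N,M)=0$ and $\Hom(M,N)=0$, respectively.
\end{enumerate}

\subsection*{Aim of this paper}
Happel and Unger \cite{HU} recovered an acyclic quiver, up to the multiplicities of its arrows, from the poset of tilting modules over its path algebra. Kase \cite{K} asked how much of an arbitrary algebra is visible in $\sttilt\Lambda$, and proved three theorems on this question. We reprove all three, in the forms below. We write $\sttilt_X\Lambda$ for the set of completions of a $\tau$-rigid pair $X$.

\begin{maintheorem}\label{mt1}
Let $\rho:\sttilt\Lambda\to\sttilt\Gamma$ be a poset isomorphism.
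\begin{enumerate}[{\rm (1)}]
\item There is a bijection $\sigma:Q_0\to Q'_0$ with $\supp\rho(T)=\sigma(\supp T)$ for all $T$. Hence $T$ is $\tau$-tilting if and only if $\rho(T)$ is.
\item There is a unique bijection $\rt$ from the basic $\tau$-rigid pairs of $\Lambda$ to those of $\Gamma$ such that $\rho(\sttilt_X\Lambda)=\sttilt_{\rt(X)}\Gamma$ for all $X$.
\end{enumerate}
\end{maintheorem}

In \cite{K}, part (2) is proved when $\sttilt\Lambda$ is a lattice.

\begin{maintheorem}\label{mt2}
\begin{enumerate}[{\rm (1)}]
\item In the above situation, let $i\ne j$. Then $Q$ has an arrow $i\to j$ if and only if $Q'$ has an arrow $\sigma(i)\to\sigma(j)$.
\item If $\sttilt\Lambda$ is finite, then $Q^\circ$ has no multiple arrows, and $\rho\mapsto\sigma$ is an injective group homomorphism $\Aut(\sttilt\Lambda)\to\Aut(Q^\circ)$.
\end{enumerate}
\end{maintheorem}

The third theorem concerns the class $\T(\Gamma)=\{\Lambda\mid\sttilt\Lambda\simeq\sttilt\Gamma\}$. Following \cite{K}, let $G^i_j(\Lambda)$ be the set of cycle-free paths $w$ from $i$ to $j$ with
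\[ e_i\Lambda w=e_i\Lambda e_j=w\Lambda e_j\neq0, \]
and let $G(\Lambda)$ be the union of these sets. Kase's class $\Theta$ is defined by two conditions, recalled in Section \ref{sec:nec}. Condition \ref{cd1} asks that $G^i_j(\Lambda)\neq\emptyset$ whenever $e_i\Lambda e_j\ne0$. Let $\T'(\Gamma)$ be the class of algebras $\Lambda$ admitting a quiver isomorphism $\sigma:Q^\circ\to(Q')^\circ$ such that
\begin{enumerate}[{\rm (a)}]
\item $\sigma(\supp e_i\Lambda)=\supp e_{\sigma(i)}\Gamma$ for all $i\in Q_0$, and
\item $\sigma(G(\Lambda))=G(\Gamma)$.
\end{enumerate}

\begin{maintheorem}\label{mt3}
Let $\Gamma$ satisfy Condition \ref{cd1}, for instance $\Gamma\in\Theta$.
\begin{enumerate}[{\rm (1)}]
\item We have $\T(\Gamma)\subset\T'(\Gamma)$. If $\Gamma\in\Theta$, then also $\T(\Gamma)\subset\Theta$.
\item If $\#G^i_j(\Gamma)\le1$ for all $i,j$, then $\T(\Gamma)=\T'(\Gamma)$.
\item The hypothesis of {\rm (2)} holds if $\T(\Gamma)$ contains a tree quiver algebra, a preprojective algebra of type $A$, a Nakayama algebra or a generalized Brauer tree algebra. It also holds if $|\Gamma|\le3$.
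\end{enumerate}
\end{maintheorem}

This contains \cite[Main Theorem 3, Corollary 4.9, Theorem 4.12]{K}. Kase asks whether $\T(\Gamma)=\T'(\Gamma)$ for every $\Gamma\in\Theta$ \cite[Question 4.11]{K}. We do not decide this when some $G^i_j(\Gamma)$ has more than one element.

The main simplification is in the sufficiency part. In \cite{K}, it rests on a long homotopy calculation, valid for $\tau$-tilting finite algebras whose two-term presilting complexes are tree-shaped. That hypothesis is then checked family by family from classifications of modules, and by going through a list of 25 algebras when $|\Gamma|=3$. Tree quiver algebras are handled in a separate paper \cite{AK}, and preprojective algebras were first treated in \cite{K2}. Here two short lemmas replace all of this. The first says that a rigid module over a monomial algebra comes from a forest, and the second uses the forest to write down one homomorphism. The necessity part becomes shorter because we work with torsion classes and test all pairs of vertices at once. We use no result of \cite{K}. The only facts we quote are those of Section \ref{sec:prelim}.

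Several ingredients have earlier sources. The factor algebra $\Lb$ and the plan of reducing to it are Kase's, and the idea of transporting radical elements along a tree comes from \cite[Section 2]{AK} and \cite[Lemma 5.7]{K}. Lemma \ref{key} extends \cite[Lemma 3.1]{AK} and \cite[Lemma 3.11]{K} from arrows to arbitrary pairs of vertices. Proposition \ref{faces} is close to the description of intervals of torsion classes in \cite{J,DIRRT,AP}; see also \cite{Kai}. Restriction of torsion classes to a factor algebra is studied in \cite{DIRRT}. Lemma \ref{forest} is a form of a theorem of Paquette, Prasad and Wehlau \cite[Theorem 5.10, Corollary 5.12]{PPW}, who use iterated Galois coverings. We prove it directly by linear algebra, adapting the known eigenvalue argument for the gradability of rigid modules (see \cite{KMV}).

\section{Background on support $\tau$-tilting posets}\label{sec:prelim}

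A module $M$ is {\bf $\tau$-rigid} if $\Hom(M,\tau M)=0$. A {\bf $\tau$-rigid pair} $X=(M,P)$ consists of a $\tau$-rigid module $M$ and a projective module $P$ with $\Hom(P,M)=0$. Pairs are taken basic and up to isomorphism, and their direct summands are taken componentwise. We put $|X|=|M|+|P|$.

If $|X|=|\Lambda|$, then $M$ determines $P$ and is called {\bf support $\tau$-tilting}. We then identify $M$ with $X$. Such a module is {\bf $\tau$-tilting} if $\supp M=Q_0$. These modules form the set $\sttilt\Lambda$, and $\sttilt_X\Lambda$ consists of those which, as pairs, have $X$ as a direct summand.

A {\bf torsion class} is a subcategory of $\mod\Lambda$ closed under factor modules and extensions. It is functorially finite if and only if it has the form $\fac M$ \cite[Proposition 1.1]{AIR}.

\begin{proposition}[{\cite[Propositions 1.2 and 2.4, Lemma 2.6]{AIR}}]\label{basic}
Let $M$ and $Y$ be modules.
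\begin{enumerate}[{\rm (1)}]
\item If $M$ is $\tau$-rigid, then $\fac M$ is a torsion class and $\Ext^1(M,\fac M)=0$.
\item Let $p:P'\to P$ be a projective presentation of $M$. If $\Hom(p,Y)$ is surjective, then $Y\in{}^\perp(\tau M)$. The converse holds if $p$ is minimal.
\item If $M$ is $\tau$-rigid, then the kernel of any right $\add M$-approximation lies in ${}^\perp(\tau M)$.
\end{enumerate}
\end{proposition}

By \cite[Theorem 2.7]{AIR}, $T\mapsto\fac T$ is a bijection from $\sttilt\Lambda$ to the set of functorially finite torsion classes. We identify the two sets and order them by inclusion.

\begin{theorem}[{\cite[Proposition 2.9, Theorems 2.10, 2.18 and 2.35, Corollary 2.34]{AIR}}]\label{air}
Let $X=(M,P)$ be a $\tau$-rigid pair.
\begin{enumerate}[{\rm (1)}]
\item The set $\sttilt_X\Lambda$ is the interval with minimum $\fac M$ and maximum ${}^\perp(\tau M)\cap P^\perp$.
\item If $|X|=|\Lambda|-1$, this interval has exactly two elements. The intervals of this kind are exactly the edges of the Hasse quiver.
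\item If $T<T'$ in $\sttilt\Lambda$, then some upper cover $T''$ of $T$ satisfies $T''\le T'$.
\end{enumerate}
\end{theorem}

Thus the neighbours of $T$ in the Hasse quiver are its {\bf mutations} $\mu_UT$, one for each indecomposable summand $U$ of the pair $T$. The pair $\mu_UT$ contains every indecomposable summand of $T$ except $U$.

The last fact is needed only for Main Theorem \ref{mt2}(2).

\begin{theorem}[{\cite[Theorem 1.4]{DIJ}}]\label{dij}
The poset $\sttilt\Lambda$ is finite if and only if there are finitely many isomorphism classes of modules with endomorphism algebra $K$.
\end{theorem}

\section{Isomorphisms of support $\tau$-tilting posets}

In this section $\rho:\sttilt\Lambda\to\sttilt\Gamma$ is a poset isomorphism. We use the same notation for corresponding objects over $\Lambda$ and $\Gamma$.

\subsection{Supports}
For $V\subset Q_0$, let $\Ser_V=\fac(\Lambda/(1-e_V))$ be the torsion class of modules with support in $V$. Let $P_i^V=P_i/P_i(1-e_V)\Lambda$ be the largest factor module of $P_i$ in $\Ser_V$. It has a presentation $P'\to P_i$ with $\Hom(P',P_i^V)=0$, so it is $\tau$-rigid by Proposition \ref{basic}(2). Note that $\fac P_i^V=\fac P_i\cap\Ser_V$.

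\begin{proposition}\label{support}
There is a unique bijection $\sigma:Q_0\to Q'_0$ with $\rho(\Ser_V)=\Ser_{\sigma(V)}$ for all $V$. For all $T$, $i$ and $V$, it satisfies
\[ \supp\rho(T)=\sigma(\supp T),\qquad \rho(\fac P_i^V)=\fac P_{\sigma(i)}^{\sigma(V)},\qquad \supp P_{\sigma(i)}^{\sigma(V)}=\sigma(\supp P_i^V). \]
\end{proposition}

\begin{proof}
Every nonzero torsion class contains a simple module, and a torsion class contains $\Ser_V$ if and only if it contains $S_i$ for all $i\in V$. So the atoms of $\sttilt\Lambda$ are the classes $\Ser_{\{i\}}$, and $\Ser_V$ is the join of the atoms indexed by $V$. This gives $\sigma$. The first equality holds because $\supp T$ is the smallest $V$ with $T\le\Ser_V$.

If a torsion class contains no $S_j$ with $j\ne i$, then its modules have their tops in $\add S_i$ and so lie in $\fac P_i$. Hence $\fac P_i$ is the largest element lying above no atom other than $\Ser_{\{i\}}$. Since $\fac P_i^V$ is the meet of $\fac P_i$ and $\Ser_V$, the second equality follows. The third follows from the first two.
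\end{proof}

This proves Main Theorem \ref{mt1}(1).

\subsection{$\tau$-rigid pairs}

\begin{proposition}\label{faces}
\begin{enumerate}[{\rm (1)}]
\item Let $T\in\sttilt\Lambda$ and let $D$ be a set of lower covers of $T$. Then $D\cup\{T\}$ has a meet $T_D$. The intervals $[T_D,T]$ obtained in this way are exactly the sets $\sttilt_X\Lambda$.
\item We have $\sttilt_X\Lambda\subset\sttilt_Y\Lambda$ if and only if $Y$ is a direct summand of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Delete from the pair $T$ all $U$ with $\mu_UT\in D$, and call the result $X=(M,P)$. The neighbours of $T$ in the interval $\sttilt_X\Lambda$ are the elements of $D$. None of them is above $T$, so $T$ is the maximum of this interval by Theorem \ref{air}(3). We show that its minimum $\fac M$ is the intersection of the torsion classes in $D\cup\{T\}$.

Let $N$ lie in this intersection, and let $\mu_UT\in D$. By Theorem \ref{air}(1) and (2), $U$ is a summand of the module $T$, say $T=M'\oplus U$, and
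\[ \mu_UT=\fac M',\qquad \fac T={}^\perp(\tau M')\cap P^\perp. \]
Let $q$ be a right $\add M'$-approximation of $N$. It is surjective, and $\Ker q\in\fac T$ by Proposition \ref{basic}(3). Thus $\Ext^1(T,\Ker q)=0$, and $q$ is also a right $\add T$-approximation. So $U$ does not occur in the minimal right $\add T$-approximation of $N$. This holds for every deleted $U$, and hence $N\in\fac M$.

Conversely, any $X$ arises in this way. Take for $T$ the maximum of $\sttilt_X\Lambda$, and for $D$ the mutations of $T$ at its summands outside $X$.

(2) Suppose that $\sttilt_X\Lambda\subset\sttilt_Y\Lambda$, and take $T\in\sttilt_X\Lambda$. If $Y$ had an indecomposable summand $U$ outside $X$, then $\mu_UT$ would contain $X$ but not $Y$. The converse is clear.
\end{proof}

Part (1) describes the sets $\sttilt_X\Lambda$ in terms of the order alone, and by (2) such a set determines $X$. This proves Main Theorem \ref{mt1}(2). Moreover, $\rt$ extends $\rho$ and preserves the relation of being a direct summand. In particular, it preserves indecomposability.

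\begin{corollary}\label{indec}
Let $M$ and $M'$ be indecomposable $\tau$-rigid modules with $\rho(\fac M)=\fac M'$. Then $\rt(M)=M'$.
\end{corollary}

\begin{proof}
The pair $\rt(M)$ is indecomposable and its interval has minimum $\fac M'\ne0$. So it is a module $W$ with $\fac W=\fac M'$. Then $W$ is the sum of the images of the composites $W\to M'\to W$. These cannot all lie in the nilpotent ideal $\rad\End(W)$, so one of them is invertible and $W\simeq M'$.
\end{proof}

\subsection{Quivers and automorphisms}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
(1) For $i\ne j$, there is an arrow $i\to j$ if and only if $j\in\supp P_i^{\{i,j\}}$. Now apply Proposition \ref{support}.

(2) If $Q^\circ$ had two parallel arrows, the Kronecker algebra would be a factor algebra of $\Lambda$. Its indecomposable modules of dimension vector $(1,1)$ would contradict Theorem \ref{dij}. So by (1), $\rho\mapsto\sigma$ is a homomorphism to $\Aut(Q^\circ)$.

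Suppose that $\sigma=\mathrm{id}$. Call $T$ \emph{good} if $\rt$ fixes each indecomposable summand of the pair $T$. The minimum $(0,\Lambda)$ is good, since the interval of $(0,P_i)$ is $[0,\Ser_{Q_0\setminus\{i\}}]$. Let $T$ be good, let $T'$ be a neighbour of $T$, and let $X$ be their common summand with $|X|=|\Lambda|-1$. Then $\rho$ preserves $\sttilt_X\Lambda=\{T,T'\}$ and fixes $T$, so it fixes $T'$. Hence $\rt$ permutes the indecomposable summands of $T'$ and fixes all but possibly one. So $T'$ is good. The Hasse quiver of a finite poset with a minimum is connected, and therefore $\rho=\mathrm{id}$.
\end{proof}

\section{The class $\Theta$ and the necessary condition}\label{sec:nec}

\subsection{The two conditions}
The class $\Theta$ consists of the algebras satisfying both of the following conditions from \cite{K}.

\begin{condition}\label{cd1}
The set $G^i_j(\Lambda)$ is nonempty whenever $e_i\Lambda e_j\neq0$.
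\end{condition}

\begin{condition}\label{cd2}
The set $Q_0$ has a partition into vertex sets $V_1,\dots,V_\ell$ of connected full subquivers such that contracting these subquivers yields a tree quiver, and $\sttilt\Lambda/(1-e_{V_a\cup V_b})$ is a lattice for all $a\ne b$.
\end{condition}

We put $R_i=e_i\Lambda e_i$, $\m_i=\rad R_i$ and $\m=\bigoplus_i\m_i$. We call $x\in e_i\Lambda e_j$ a {\bf generator} if $R_ix=e_i\Lambda e_j=xR_j$. Condition \ref{cd1} implies that every $e_i\Lambda e_j$ has a generator. The next lemma includes the converse (compare \cite[Lemmas 4.4 and 5.1]{K}).

\begin{lemma}\label{structure}
Assume that every $e_i\Lambda e_j$ has a generator.
\begin{enumerate}[{\rm (1)}]
\item $J:=\m\Lambda=\Lambda\m$ is a two-sided ideal. If $e_i\Lambda e_j\ne0$, then $e_iJe_j$ has codimension one in it, and its generators are its elements outside $J$.
\item $G(\Lambda)$ is the set of paths outside $J$, and Condition \ref{cd1} holds.
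\item $Q^\circ$ has no multiple arrows. Each arrow $\alpha:i\to j$ of $Q^\circ$ is a generator and satisfies $\m_i^k\alpha=\alpha\m_j^k$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E=e_i\Lambda e_j\ne0$. It is a cyclic module over the local algebra $R_i$. So $\m_iE$ is its unique maximal left submodule and has codimension one. The same holds for $E\m_j$ on the right. Both are proper sub-bimodules, so each contains the other, and the claims follow.

(2) A path containing an oriented cycle lies in $\Lambda\m\Lambda=J$. So the first claim follows from (1). The second holds because $E$ is spanned by paths.

(3) For $i\ne j$ we have $e_iJe_j=\m_iE\subset\rad^2\Lambda$, so the arrows $i\to j$ are linearly independent modulo $J$. By (1) there is at most one, say $\alpha$, and it is a generator. Finally, $\m_i^k\alpha=\m_i^kE=E\m_j^k=\alpha\m_j^k$.
\end{proof}

\subsection{Detecting generators}
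We put $M_{ij}=P_i^{Q_0\setminus\{j\}}=P_i/e_i\Lambda e_j\Lambda$. For $i\ne j$, this is an indecomposable $\tau$-rigid module.

\begin{lemma}\label{key}
For $i\neq j$, the space $e_i\Lambda e_j$ has a generator if and only if $\fac P_i\in\sttilt_{M_{ij}}\Lambda$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a minimal generating set of the right $R_j$-module $e_i\Lambda e_j$. It defines a minimal projective presentation $P_j^r\to P_i$ of $M_{ij}$. Since $M_{ij}\in\fac P_i$, the second condition says that $P_i\in{}^\perp(\tau M_{ij})$. By Proposition \ref{basic}(2), this means that the map
\[ R_i\longrightarrow(e_i\Lambda e_j)^r,\qquad y\longmapsto(yx_1,\dots,yx_r) \]
is surjective. If $r=0$, both conditions hold. Otherwise surjectivity forces $r=1$, because a nonzero cyclic $R_i$-module is indecomposable, and then $x_1$ is a generator. Conversely, a nonzero generator can be taken as $x_1$ with $r=1$.
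\end{proof}

\begin{lemma}\label{paths}
Under Condition \ref{cd1}, a path $i_0\to i_1\to\dots\to i_t$ in $Q^\circ$ belongs to $G(\Lambda)$ if and only if $i_s\in\supp P_{i_0}\setminus\supp M_{i_0i_{s-1}}$ for $1\le s\le t$.
\end{lemma}

\begin{proof}
Let $w$ be a path from $i$ to $j$ and let $\alpha:j\to k$ be an arrow of $Q^\circ$. If $w\in J$, then $w\alpha\in J$. If $w\notin J$, then $w$ and $\alpha$ are generators, so $e_i\Lambda e_j\Lambda e_k=R_iw\alpha R_k$. By Lemma \ref{structure}(1), we then have $w\alpha\notin J$ if and only if $e_i\Lambda e_j\Lambda e_k=e_i\Lambda e_k\ne0$, that is, $k\in\supp P_i\setminus\supp M_{ij}$. The claim follows by induction on $t$.
\end{proof}

\subsection{The necessary condition}

\begin{proof}[Proof of Main Theorem \ref{mt3}{\rm (1)}]
Let $\rho:\sttilt\Lambda\to\sttilt\Gamma$ be a poset isomorphism. By Proposition \ref{support} and Corollary \ref{indec}, we have $\rho(\fac P_i)=\fac P_{\sigma(i)}$ and $\rt(M_{ij})=M_{\sigma(i)\sigma(j)}$ for $i\ne j$. So Lemmas \ref{key} and \ref{structure} transfer Condition \ref{cd1} from $\Gamma$ to $\Lambda$.

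Neither $Q^\circ$ nor $(Q')^\circ$ has multiple arrows, so $\sigma$ is a quiver isomorphism between them by Main Theorem \ref{mt2}(1). By Proposition \ref{support}, it preserves the supports of the modules $P_i$ and $M_{ij}$. This gives (a), and by Lemma \ref{paths} it gives (b).

Finally, Condition \ref{cd2} refers only to $Q^\circ$ and to posets $\sttilt\Lambda/(1-e_V)=[0,\Ser_V]$. These are preserved by $\sigma$ and $\rho$.
\end{proof}

Applied to two presentations of one algebra, this also shows that $\T'(\Gamma)$ does not depend on the chosen presentations.

\section{Reduction to a monomial algebra and applications}

Let $\Lambda$ satisfy Condition \ref{cd1}, and put $\Lb=\Lambda/J$. Assume moreover that $\#G^i_j(\Lambda)\le1$ for all $i,j$. By Lemma \ref{structure}, $G(\Lambda)$ is then a basis of $\Lb$ and all other paths vanish in $\Lb$. Hence
\begin{equation}\label{monomial}
\Lb\cong KQ^\circ/(\text{paths not in }G(\Lambda)).
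\end{equation}
In particular, $\Lb$ is {\bf monomial}: its ideal of relations is generated by paths.

\begin{theorem}\label{reduction}
Under these assumptions, $\U\mapsto\U\cap\mod\Lb$ is a poset isomorphism $\sttilt\Lambda\to\sttilt\Lb$.
\end{theorem}

We first derive the sufficient condition from this theorem.

\begin{proof}[Proof of Main Theorem \ref{mt3}{\rm (2)}]
Let $\Lambda\in\T'(\Gamma)$. By (a) and (b), $\Lambda$ satisfies Condition \ref{cd1} and $\#G^i_j(\Lambda)\le1$ for all $i,j$. By (b) and \eqref{monomial}, we have $\Lb\cong\Gb$. Theorem \ref{reduction} now gives
\[ \sttilt\Lambda\simeq\sttilt\Lb\simeq\sttilt\Gb\simeq\sttilt\Gamma. \]
The opposite inclusion is part (1).
\end{proof}

\subsection{A proof of Theorem \ref{reduction}}
Let $M$ be a module over a bound quiver algebra. A {\bf splitting} of $M$ is a decomposition $M=\bigoplus_vM_v$ into nonzero subspaces with the following properties.
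\begin{itemize}
\item Each $M_v$ lies in $Me_i$ for some vertex $i=i(v)$.
\item For each arrow $\alpha$, each nonzero $M_v\alpha$ lies in a single summand $M_w$, and different $v$ give different $w$.
\end{itemize}
The nonzero spaces $Me_i$ form a splitting. The {\bf quiver} $F$ of a splitting has the indices $v$ as vertices, and an arrow $v\to w$ labelled $\alpha$ whenever $0\ne M_v\alpha\subset M_w$.

\begin{lemma}\label{forest}
Let $A$ be a monomial algebra and let $M$ be an $A$-module with $\Ext^1_A(M,M)=0$. Then $M$ has a splitting whose quiver is a forest.
\end{lemma}

\begin{proof}
Take a splitting with the largest possible number of summands. Suppose that an arrow $a$ of its quiver $F$ lies on a cycle of the underlying graph. For an arrow $b$ of $F$, put $\delta_b=1$ if $b=a$, and $\delta_b=0$ otherwise.

On $M[\varepsilon]=M\otimes_KK[\varepsilon]/(\varepsilon^2)$, multiply the action of $a$ by $1+\varepsilon$ and leave the other arrows of $F$ unchanged. This multiplies the action of any path on any $M_v[\varepsilon]$ by a power of $1+\varepsilon$. As $A$ is monomial, the result is an $A$-module. It is an extension of $M$ by $\varepsilon M\simeq M$, so it has a section $m\mapsto m+\varepsilon d(m)$ with $d\in\End_K(M)$. For each arrow $b:v\to w$ of $F$ labelled $\alpha$, this means that
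\[ d(m\alpha)=d(m)\alpha+\delta_b\,m\alpha\qquad(m\in M_v). \]
Let $d_v\in\End_K(M_v)$ be the diagonal blocks of $d$. The only summand that $\alpha$ maps nontrivially into $M_w$ is $M_v$. So taking components in $M_w$ gives
\[ d_w(m\alpha)=d_v(m)\alpha+\delta_b\,m\alpha\qquad(m\in M_v). \]
Thus $\alpha$ maps the generalized $\lambda$-eigenspace of $d_v$ into the generalized $(\lambda+\delta_b)$-eigenspace of $d_w$. It follows that the generalized eigenspaces of the maps $d_v$ form another splitting.

By maximality, each $d_v$ has a single eigenvalue $\lambda_v$. Then $\lambda_w=\lambda_v+\delta_b$ for every arrow $b:v\to w$. Going once around the cycle through $a$ gives $1=0$ in $K$, a contradiction.
\end{proof}

We return to the algebra $\Lambda$ of Theorem \ref{reduction}.

\begin{lemma}\label{lift}
Let $M$ be a $\tau$-rigid $\Lb$-module, and let $\U$ be a torsion class in $\mod\Lambda$ containing $M$. Then $\U$ contains every $\Lambda$-module $N$ with $N/NJ\in\fac M$.
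\end{lemma}

\begin{proof}
Dividing $N$ by its largest submodule in $\U$, we may assume that $\Hom_\Lambda(M,N)=0$, and we must show that $N=0$. If $NJ=0$, then $N\in\fac M$ and this is clear. Otherwise, let $k\ge1$ be maximal with $NJ^k=N\m^k\ne0$. We construct a nonzero homomorphism $M\to NJ^k$.

By Lemma \ref{forest}, $M$ has a splitting whose quiver $F$ is a forest. Right multiplication by any $r\in\m^k$ induces a linear map $N/NJ\to NJ^k$. Since $N/NJ\in\fac M$, there are a homomorphism $f:M\to N/NJ$, a vertex $u$ of $F$ and an element $r_u\in\m_{i(u)}^k$ with $f(M_u)r_u\ne0$.

By Lemma \ref{structure}(3), we can transport $r_u$ across an arrow of $F$ in either direction. As $F$ is a forest, we obtain elements $r_v\in\m_{i(v)}^k$ for all $v$, taken to be zero outside the component of $u$, such that
\[ r_v\alpha=\alpha r_w\qquad\text{for each arrow $v\to w$ of $F$ labelled $\alpha$.} \]
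Define a nonzero linear map $g:M\to NJ^k$ by $g(m)=f(m)r_v$ for $m\in M_v$.

The map $g$ commutes with the idempotents $e_i$. It commutes with the loops of $Q$, since they lie in $J$ and annihilate both $M$ and $NJ^k$. Let $m\in M_v$, and let $\alpha:i(v)\to j$ be an arrow of $Q^\circ$. If $F$ has an arrow $v\to w$ labelled $\alpha$, then
\[ g(m)\alpha=f(m)r_v\alpha=f(m)\alpha r_w=f(m\alpha)r_w=g(m\alpha). \]
If not, then $m\alpha=0$ and $g(m)\alpha\in f(m)\alpha\m_j^k=f(m\alpha)\m_j^k=0$. So $g$ is a $\Lambda$-homomorphism, which contradicts $\Hom_\Lambda(M,N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\U=\fac T$ be a functorially finite torsion class in $\mod\Lambda$. Then $\U\cap\mod\Lb=\fac(T/TJ)$ is a functorially finite torsion class in $\mod\Lb$, so it equals $\fac M$ for a $\tau$-rigid $\Lb$-module $M$. Lemma \ref{lift} gives
\[ \U=\{N\in\mod\Lambda\mid N/NJ\in\U\cap\mod\Lb\}. \]
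Hence our map is well defined and is an order embedding.

For surjectivity, let $M$ be a $\tau$-rigid $\Lb$-module. Lift its minimal projective presentation over $\Lb$ to a map $p$ between projective $\Lambda$-modules, and let $N$ be the cokernel of $p$. Then $N/NJ\simeq M$. The $\Lambda$-modules $Y$ for which $\Hom_\Lambda(p,Y)$ is surjective form a torsion class, by the snake lemma. This class contains $M$ by Proposition \ref{basic}(2) over $\Lb$, so it contains $N$ by Lemma \ref{lift}. By Proposition \ref{basic}(2) over $\Lambda$, the module $N$ is $\tau$-rigid. Thus $\fac N\in\sttilt\Lambda$ and $\fac N\cap\mod\Lb=\fac M$.
\end{proof}

\subsection{Applications to the four classes and to $3$-point algebras}
Here a tree quiver algebra is any bound quiver algebra whose quiver is a tree.

\begin{proof}[Proof of Main Theorem \ref{mt3}{\rm (3)}]
Suppose that $\T(\Gamma)$ contains an algebra $\Lambda$ from one of the four classes. By part (1), we have $(Q')^\circ\cong Q^\circ$. So it suffices to see that $Q^\circ$ has at most one cycle-free path from $i$ to $j$, for all $i,j$.

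This is clear for a tree, for an oriented cycle and for the double of a quiver of type $A$, which covers the first three classes. For a generalized Brauer tree algebra, the vertices of $Q^\circ$ are the edges of the Brauer tree. The quiver is a union of oriented cycles, one around each vertex of the tree of valency at least two. A cycle-free path cannot return to a cycle that it has left. So it follows the geodesic from $i$ to $j$ in the tree, and its route within each cycle is forced.

Now let $|\Gamma|\le3$. As $(Q')^\circ$ has no multiple arrows, two different elements of $G^i_j(\Gamma)$ would be an arrow and a path of length two. By Lemma \ref{structure}, they would be proportional modulo $e_iJe_j\subset\rad^2\Gamma$. This is impossible, since an arrow does not lie in $\rad^2\Gamma$.
\end{proof}

\begin{remark}
Every algebra $\Gamma$ in the four classes satisfies Condition \ref{cd1}, so $\T(\Gamma)=\T'(\Gamma)$ holds for it. Indeed, let $i\ne j$ with $e_i\Gamma e_j\ne0$, and let $w$ be the cycle-free path from $i$ to $j$. If the quiver is a tree, then $e_i\Gamma e_j=Kw$. In the other cases, $e_i\Gamma e_j$ is spanned by the elements $c_i^tw=wc_j^t$ with $t\ge0$, where $c_i$ and $c_j$ are the following cycles at $i$ and $j$.
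\begin{itemize}
\item For a cyclic Nakayama algebra or a generalized Brauer tree algebra, all nonzero paths from $i$ to $j$ run along one oriented cycle. We take this cycle, based at $i$ and at $j$.
\item For a preprojective algebra of type $A$, the relations identify the paths of length two from a vertex $i$ to itself. We take $c_i$ to be their common value. Then $c_i\alpha=\alpha c_{i'}$ for every arrow $\alpha:i\to i'$.
\end{itemize}
In each case $w$ is a generator.
\end{remark}

\end{document}
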